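\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary approach to Toeplitz+Hankel determinants]
{An elementary approach to asymptotic analysis of Toeplitz+Hankel
determinants with offsets $(0,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short, self-contained derivation of the asymptotics
of the norms of the orthogonal polynomials attached to
$\det\{\phi_{j-k}+w_{j+k+1}\}$, where $w=d\phi$, the symbols $\phi$ and $d$
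are of Szeg\H{o} type, and $d(z)d(z^{-1})=1$. The determinants are eventually
nonzero, and the norms tend to the geometric mean of $\phi$ at a sharp
exponential rate. The proof uses only scalar Laurent series and the triangle
inequality. The same question is the subject of the main theorem of Gharakhloo
and Its (arXiv:2509.12345, September 2025). We show that the formula printed
there is false, and we prove a corrected version of that theorem, without its
four lower-bound hypotheses and with a smaller error term.
\end{abstract}

\maketitle

\begin{itemize}
\item[] {\footnotesize\textbf{2020 Mathematics Subject Classification:}
15B05, 41A60, 42C05, 47B35.}
\item[] {\footnotesize\textbf{Keywords:} Toeplitz+Hankel determinants $\cdot$
Wiener--Hopf factorization $\cdot$ orthogonal polynomials}
\end{itemize}

\tableofcontents

\section{Introduction}

Sums of a Toeplitz and a Hankel matrix occur in averages over the classical
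groups and in lattice models with a boundary. For a function $f$ on the unit
circle $\T$, let $f_k$ be its $k$-th Fourier coefficient and let
$\tilde f(z):=f(z^{-1})$. Two symbols $\phi,w$ and an offset pair
$(r,s)\in\Z^2$ generate the determinants
\[
D_n[\phi,w;r,s]:=\det\{\phi_{j-k+r}+w_{j+k+s}\}_{j,k=0}^{n-1}.
\]
We are concerned with the large-$n$ behavior of
\[
D_n:=D_n[\phi,w;0,1]\qquad\text{and}\qquad h^{(0,1)}_n:=D_{n+1}/D_n .
\]
A symbol is of \emph{Szeg\H{o} type} if it is analytic near $\T$, has no zeros
on $\T$, and has winding number zero. We assume throughout that
\begin{equation}\label{hyp}
w=d\phi,\qquad \phi\text{ and }d\text{ are of Szeg\H{o} type},\qquad
d\tilde d\equiv1 .
\end{equation}
In particular $\ep:=d(1)\in\{1,-1\}$. We first describe what is known, and
which ideas we borrow.

\subsection{Identical symbols}
For $w=\pm\phi$, Basor and Ehrhardt \cite[Section 4]{BE3} proved an identity
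of Borodin--Okounkov--Geronimo--Case type for $D_n$, and from it a strong
Szeg\H{o} theorem, by means of operator determinants. In
\cite[Proposition 4.4]{BE3} they invert the infinite Toeplitz+Hankel matrix by
writing its symbol as an even function times a function analytic outside $\T$.
Even symbols with Fisher--Hartwig singularities were treated by Deift, Its and
Krasovsky \cite{DIK}.

\subsection{Distinct symbols}
For $w=d\phi$, Basor and Ehrhardt \cite[Theorem 5.1]{BE} found the limit of
$D_n/G^n$, where $G$ is the geometric mean of $\phi$, for a class of symbols
much larger than ours. Thus the leading order of $h_n^{(0,1)}$ is due to them.
Their argument uses stability of finite sections, trace class perturbations
and the strong Szeg\H{o} theorem, and their theorem states no rate of
convergence.

Gharakhloo and Its \cite{GI} studied the offset pair $(1,1)$ through the
nonlinear steepest descent analysis of a $4\times4$ Riemann--Hilbert problem.
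In \cite{GI2} they connected the problems for other offset pairs to that one,
and deduced a formula for $h^{(0,1)}_{n-1}$ with an exponentially small error.
This is \cite[Theorem 2.6]{GI2}, the result that we revisit.\footnote{All
references to \cite{GI2}, and in particular our correction, concern the arXiv
version of September 2025. We have not compared it with the text of the
journal version.}

Our proof has an algebraic step and an analytic step. The algebraic step is
the inversion formula \eqref{inverse}. It combines the factorization from
\cite{BE3} mentioned above with the factorization of $d$ used in \cite{BE};
see \cite{DS} for more general formulae of this kind. The analytic step is a
projection argument in weighted $\ell^1$ norms, an idea which for Toeplitz
matrices goes back to Baxter \cite{Baxter} (see also \cite{DO}). What we add
is the inequality of Lemma~\ref{key}, which joins the two steps. It gives the
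nonvanishing of $D_n$, the limit of the norms and the rate all at once. No
matrix factorization, operator determinant or limit theorem is needed, and no
result of the cited papers is assumed.

\subsection{Background}\label{background}
For a polynomial $p=\sum_kp_kz^k$ put
\begin{equation}\label{M}
Mp:=\sum_{j\ge0}z^j\sum_{k\ge0}(\phi_{j-k}+w_{j+k+1})\,p_k .
\end{equation}
If $D_n\neq0$, there is a unique monic polynomial $\mathcal P_n$ of degree $n$
with $(M\mathcal P_n)_j=0$ for $0\le j<n$. This is the orthogonal polynomial
of \cite{GI,GI2}. In $D_{n+1}$, replace the last column by the combination of
all columns with the coefficients of $\mathcal P_n$. This shows that the norm
of $\mathcal P_n$ is
\begin{equation}\label{norm}
(M\mathcal P_n)_n=h_n^{(0,1)} .
\end{equation}

Choose $r_0\in(0,1)$ so that $\phi$ and $d$ are analytic and free of
zeros\footnote{The absence of zeros is implicit in \cite{GI2}, where one
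divides by $\phi$ in this annulus.} in
\[
U:=\{z: r_0<|z|<1/r_0\},
\]
and fix $r_*\in(r_0,1)$. For $z\notin\T$ let
\[
\al(z):=\exp\left[\frac1{2\pi i}\int_\T\frac{\ln\phi(\tau)}{\tau-z}\,
\mathrm d\tau\right],\qquad
\be(z):=\exp\left[\frac1{2\pi i}\int_\T\frac{\ln d(\tau)}{\tau-z}\,
\mathrm d\tau\right],
\]
so that $\al(0)$ is the geometric mean of $\phi$.

The rest of this subsection records the statement of
\cite[Theorem 2.6]{GI2}; it is not needed for Theorem~\ref{main}. Subscripts
$+$ and $-$ denote boundary values on $\T$ from inside and from outside, so
that $\tilde\al_-(\tau)=\al_+(\tau^{-1})$. Let
\[
C_\rho(z):=\frac1{2\pi i}\int_\T\frac{\rho(\tau)}{\tau-z}\,\mathrm d\tau,
\qquad \rho:=-\frac1{\be_-\be_+\tilde\al_-\al_+},
\]
and
\begin{align*}
g_{12}&:=-\frac{\al}{\phi\be}-\frac{\tilde wC_\rho}{\phi\be\tilde\al},&
g_{14}&:=\frac{\tilde w}{\al(0)\phi\be\tilde\al},\\
g_{32}&:=-\frac1{\al(0)\tilde\phi}
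\left(\frac{\tilde\al}{\be}-w\tilde\al^2\be\al C_\rho\right),&
g_{34}&:=\frac{w\tilde\al^2\be\al}{\al(0)^2\tilde\phi}.
\end{align*}
The numbers called $\cR_{1,jk}(0;n)$ in \cite{GI2} are, for $k=2,4$ and with
counter-clockwise contours,
\begin{equation}\label{R}
\begin{split}
\cR_{1k}(n)&:=\frac1{2\pi i}\int_{|\mu|=r_*}\mu^{n-1}g_{1k}(\mu)\,
\mathrm d\mu,\\
\cR_{3k}(n)&:=\frac1{2\pi i}\int_{|\mu|=1/r_*}\mu^{-n-1}g_{3k}(\mu)\,
\mathrm d\mu .
\end{split}
\end{equation}
They enter through four combinations:
\begin{align*}
A_1(n)&:=\cR_{32}(n)\cR_{14}(n),\\
A_2(n)&:=\cR_{32}(n)\cR_{14}(n)-\cR_{12}(n)\cR_{34}(n),\\
A_3(n)&:=\al(0)\cR_{32}(n-1)-\cR_{12}(n),\\
A_4(n)&:=C_\rho(0)\al(0)\cR_{34}(n)+\cR_{32}(n)-\cR_{32}(n-1).
\end{align*}
In addition to \eqref{hyp}, the theorem assumes that there are
$r_1,r_2\in(r_*^3,r_*^2)$, $r_3,r_4\in(r_*^2,r_*)$ and $C>0$ such that, for
all large $n$,
\begin{equation}\label{lower}
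|A_j(n)|\ge Cr_j^n,\qquad j=1,2,3,4 .
\end{equation}
It asserts that $D_n\ne0$ for all large $n$, and that
\begin{equation}\label{printed}
h^{(0,1)}_{n-1}=\frac{A_2(n)A_3(n)}{A_1(n)A_4(n)}
\left(1+O(e^{-\mathfrak cn})\right),\qquad
e^{-\mathfrak c}:=\max\left\{\frac{r_*^3}{r_1},\frac{r_*^3}{r_2},
\frac{r_*^2}{r_3},\frac{r_*^2}{r_4}\right\}.
\end{equation}

\section{Main Results}

In \S\ref{proof main} we prove the following theorem, in which \eqref{lower}
is not assumed.

\begin{theorem}\label{main}
Let $\phi$ and $w$ satisfy \eqref{hyp}, and let $r_*\in(r_0,1)$. Then
$D_n\neq0$ for all sufficiently large $n$, and
\begin{equation}\label{asymp}
h^{(0,1)}_{n-1}=\al(0)\left(1+O(r_*^{2n})\right),\qquad n\to\infty .
\end{equation}
\end{theorem}

Since $e^{-\mathfrak c}>r_*$, the error in \eqref{asymp} is smaller than the
one in \eqref{printed}. Hence \eqref{printed} holds for a given pair of
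symbols exactly when its quotient equals $\al(0)(1+O(e^{-\mathfrak cn}))$, and
in that case it follows from \eqref{asymp}. The quotient does not always have
this property, so \eqref{printed} cannot be proved as it stands. In
\S\ref{proof quotient} we prove:

\begin{theorem}\label{quotient}
\leavevmode
\begin{itemize}
\item[(a)] The symbols $\phi(z)=1-\frac1{3z}$ and $d\equiv1$ satisfy
\eqref{hyp} and \eqref{lower}, with $r_0=\frac13$ and $r_*=\frac25$. For all
$n\ge2$ they give
\[
h_{n-1}^{(0,1)}=1\qquad\text{and}\qquad
\frac{A_2(n)A_3(n)}{A_1(n)A_4(n)}=-\frac{5311}{2592}.
\]
Thus \eqref{printed} is false in general.
\item[(b)] Assume \eqref{hyp}, and define $\widehat\cR_{12}(n)$ as in
\eqref{R}, with $g_{12}$ replaced by
\[
\widehat g_{12}:=-\frac{\al}{\phi\be}
-\frac{\tilde w\al^2\be\tilde\al\,C_\rho}{\phi}.
\]
Then, as $n\to\infty$ through the integers for which the denominator is
nonzero,
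\begin{equation}\label{corrected}
h^{(0,1)}_{n-1}=
\frac{\al(0)\cR_{32}(n-1)-\ep\,\widehat\cR_{12}(n)}
{C_\rho(0)\al(0)\cR_{34}(n)-\cR_{32}(n)+\cR_{32}(n-1)}
\left(1+O(r_*^{2n})\right).
\end{equation}
In fact the numerator is identically $\al(0)$ times the denominator.
\end{itemize}
\end{theorem}

\begin{remark}
Formula \eqref{corrected} differs from \eqref{printed} in three ways. First,
the factor $A_2/A_1$ is gone. It arises at the end of
\cite[Section 7.1]{GI2}, where six expansions whose leading terms add up to
$-A_2/\al(0)$ are summed to $-A_1/\al(0)$. Second, $g_{12}$ is replaced by
$\widehat g_{12}$. Note that under $\phi\mapsto\lambda\phi$ the two terms of
$g_{12}$ scale differently, while $\widehat g_{12}$ is invariant. Third, the
signs of the $\cR_{32}$ terms in the denominator are reversed, and the sign
$\ep$ is included. We make no claim about the Riemann--Hilbert identities
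\cite[Theorems 2.1--2.4]{GI2}, which our argument bypasses.
\end{remark}

\begin{remark}
The exponent $2$ in \eqref{asymp} cannot be increased. Take $d\equiv1$ and
$\phi=(1-tz)(1-t/z)$ with $r_0=t\in(0,1)$. The matrix is tridiagonal, and
$D_{n+1}=(1+t^2)D_n-t^2D_{n-1}$ with $D_0=1$, $D_1=1-t+t^2$. Hence
$D_n=(1+t^{2n+1})/(1+t)$ and $h_n^{(0,1)}-1\sim-(1-t^2)t^{2n+1}$.
\end{remark}

\begin{remark}
Multiplying the estimates \eqref{asymp} gives
$D_n=E\,\al(0)^n(1+O(r_*^{2n}))$ with a constant $E\ne0$, for whose value we
refer to \cite{BE}. This applies to the Ising model on the zig-zag half-plane
at the critical boundary field \cite{CHM}. As explained in
\cite[Section 1.2.1]{GI2}, the magnetization there is a constant multiple of
$D_n$, with $\phi=|1-q^2z|$ on $\T$, $d=(1-q^2z)/(1-q^2/z)$ and $0<q<1$. Here
$\al(0)=1$ and $r_0=q^2$. So $D_n$ converges to a nonzero limit, with error
$O(r_*^{2n})$ for every $r_*\in(q^2,1)$.
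\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof main}

All functions in this section are analytic in $U$. For $g=\sum_kg_kz^k$ let
\[
\Pi g:=\sum_{k\ge0}g_kz^k,\qquad \Pi'g:=g-\Pi g,\qquad
Jg:=\ep z^{-1}\tilde g .
\]
The involution $J$ exchanges the nonnegative and the negative powers of $z$.
Therefore
\begin{equation}\label{reflect}
Jg=g\quad\Longrightarrow\quad g=(I+J)\Pi g .
\end{equation}
To the inner circle $|z|=r_*$ and the outer circle $|z|=1/r_*$ we attach the
norms
\[
\|g\|_i:=\sum_{k\in\Z}|g_k|r_*^{k},\qquad
\|g\|_o:=\sum_{k\in\Z}|g_k|r_*^{-k}.
\]
Both are finite and submultiplicative, and neither is increased by $\Pi$.
Comparing the weights term by term, we see that
\begin{equation}\label{weights}
\|\Pi'g\|_o\le\|g\|_i,\qquad \|J\Pi g\|_o\le\|g\|_i,\qquad
\|\Pi g\|_i\le\|g\|_o .
\end{equation}

\subsection{Inversion of the infinite matrix}
By \eqref{hyp}, the functions $\phi$ and $\ep d$ have analytic logarithms in
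$U$. Choose $L=\ln(\ep d)$ with $L(1)=0$. The function $L+\tilde L$ takes
values in $2\pi i\Z$ and vanishes at $1$, so $L_{-k}=-L_k$ for all $k$. With
$a:=e^{\Pi\ln\phi}$, $b:=e^{\Pi'\ln\phi}$ and $u:=e^{\Pi L}$ we obtain
\[
\phi=ab,\qquad d=\ep u/\tilde u,\qquad a(0)=\al(0),\qquad b(\infty)=1 .
\]
The functions $a^{\pm1}$ and $u^{\pm1}$ contain no negative powers of $z$, and
$b^{\pm1}$ contain no positive powers. Put
\[
\psi:=\frac{\tilde a\tilde u}{b},\qquad
\sigma:=\frac1{au\,\tilde a\tilde u}.
\]
Then $\psi$ contains no positive powers, $\tilde\sigma=\sigma$, and
$\sigma\psi\phi u=1$.

\begin{lemma}\label{key}
There is a constant $K$ such that every polynomial $p$ satisfies
\[
\left\|p-\frac{Mp}{\phi}\right\|_o\le K\,\|Mp\|_i .
\]
\end{lemma}

\begin{proof}
Let $x:=(I+J)(p/u)$ and $v:=\psi\,Mp$. Then $p=u\,\Pi x$, and by \eqref{M},
\[
Mp=\Pi\left(\phi p+z^{-1}w\tilde p\right)=\Pi(\phi ux).
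\]
Since $\psi$ contains no positive powers,
$\Pi v=\Pi(\psi\phi ux)=\Pi(x/\sigma)$. The function $x/\sigma$ is fixed by
$J$, because $Jx=x$ and $\tilde\sigma=\sigma$. So \eqref{reflect} gives
$x/\sigma=(I+J)\Pi v$, and therefore
\begin{equation}\label{inverse}
p=u\,\Pi\big[\sigma\,(I+J)\Pi v\big].
\end{equation}
Write $(I+J)\Pi v=v+J\Pi v-\Pi'v$ and subtract $Mp/\phi=u\sigma v$. This
leaves
\[
p-\frac{Mp}{\phi}
=u\,\Pi\big[\sigma\,(J\Pi v-\Pi'v)\big]-u\,\Pi'(\sigma v).
\]
By \eqref{weights}, the norm $\|\cdot\|_o$ of the right hand side is at most
$\|u\|_o\,(2\|\sigma\|_o+\|\sigma\|_i)\,\|v\|_i$. Finally,
$\|v\|_i\le\|\psi\|_i\|Mp\|_i$.
\end{proof}

\subsection{Asymptotics of the norms}
Let $p$ be a polynomial of degree at most $n$ with $(Mp)_j=0$ for $0\le j<n$.
Then $Mp=z^nay$, where $y=\Pi y$. The function $z^{-n}bp$ contains no positive
powers and has constant term $p_n$. Hence
\[
p_n-y=\Pi\left[z^{-n}bp-y\right]
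=\Pi\left[z^{-n}b\left(p-\frac{Mp}{\phi}\right)\right].
\]
Since $\|z^{-n}\|_o=\|z^n\|_i=r_*^n$ and $\|y\|_i\le\|y\|_o$,
Lemma~\ref{key} yields
\[
\|p_n-y\|_o\le\delta_n\|y\|_o,\qquad
\delta_n:=K\|a\|_i\|b\|_o\,r_*^{2n}.
\]
Take $n$ so large that $\delta_n\le\frac12$. Then $\|y\|_o\le2|p_n|$, and so
\begin{equation}\label{final}
\|p_n-y\|_o\le2\delta_n|p_n| .
\end{equation}

We apply this twice. A null vector of
$\{\phi_{j-k}+w_{j+k+1}\}_{j,k=0}^{n-1}$ is the coefficient vector of such a
polynomial $p$ with $p_n=0$. Then \eqref{final} gives $y=0$, so $Mp=0$, and
$p=0$ by Lemma~\ref{key}. Thus $D_n\ne0$.

We may now take $p=\mathcal P_n$, for which $p_n=1$. By \eqref{norm} we have
$h_n^{(0,1)}=\al(0)y_0$, and by \eqref{final} we have $|1-y_0|\le2\delta_n$.
Replacing $n$ by $n-1$ gives \eqref{asymp}. \qed

\section{Proof of Theorem \ref{quotient}}\label{proof quotient}

\subsection{The counterexample}
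Let $w=\phi=1-\frac1{3z}$. Then $w_k=0$ for $k\ge1$, so the matrix is upper
triangular with unit diagonal. Hence $D_n=1$ for every $n$.

We have $\be\equiv1$ and $\rho\equiv-1$, and
\[
(\al,\tilde\al,C_\rho)=
\begin{cases}
(1,\ 1/\tilde\phi,\ -1),&|z|<1,\\
(1/\phi,\ 1,\ 0),&|z|>1 .
\end{cases}
\]
Thus, on the respective contours,
\[
g_{12}=\frac{\tilde\phi^2-1}{\phi},\qquad
g_{14}=\frac{\tilde\phi^2}{\phi},\qquad
g_{34}=-g_{32}=\frac1{\tilde\phi}=\frac1{1-z/3}.
\]
The first integral in \eqref{R} is the residue at $\mu=\frac13$, where
$\tilde\phi=\frac89$. The second is a Taylor coefficient. For $n\ge1$ we find
\[
\cR_{12}(n)=-\tfrac{17}{81}\,3^{-n},\qquad
\cR_{14}(n)=\tfrac{64}{81}\,3^{-n},\qquad
\cR_{34}(n)=-\cR_{32}(n)=3^{-n}.
\]
Consequently, for $n\ge2$,
\[
A_1=-\tfrac{64}{81}\,9^{-n},\qquad A_2=-\tfrac{47}{81}\,9^{-n},\qquad
A_3=-\tfrac{226}{81}\,3^{-n},\qquad A_4=3^{-n}.
\]
So \eqref{lower} holds with
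$r_1=r_2=\frac19\in(\frac8{125},\frac4{25})$ and
$r_3=r_4=\frac13\in(\frac4{25},\frac25)$, while\footnote{If
$\tilde\al_-(\tau)$ is read as $\al_-(\tau^{-1})$ instead, the only one of the
four integrals that changes is $\cR_{12}(n)$. It becomes
$-\frac{217}{729}3^{-n}$, and the quotient is again a negative constant.}
\[
\frac{A_2A_3}{A_1A_4}=-\frac{47\cdot226}{64\cdot81}=-\frac{5311}{2592}.
\]
This proves part (a).

\subsection{The corrected quotient}
In the notation of \S\ref{proof main}, we have $\al_+=a$, $\be_+=\ep u$ and
$\be_-=\tilde u$. So $\rho=-\ep\sigma$ satisfies $\tilde\rho=\rho$. Moreover
$C_\rho=\Pi\rho$ inside $\T$ and $C_\rho=-\Pi'\rho$ outside. It follows that,
for $r_0<|z|<1$,
\[
\tilde\be=\ep\be,\qquad \widetilde{C_\rho}=C_\rho(0)-C_\rho .
\]
In this region put $m:=\tilde w\al^2\be\tilde\al/\phi$. The definitions in
\S\ref{background} then give
\[
\ep\,\al(0)^2\,\tilde g_{34}=m,\qquad
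\ep\,\al(0)\,\tilde g_{32}
=-\frac{\al}{\phi\be}+m\,\big(C_\rho(0)-C_\rho\big)
=\widehat g_{12}+C_\rho(0)\,m .
\]
By \eqref{R}, the coefficients of $z^{-n}$ in $\widehat g_{12}$,
$\tilde g_{32}$ and $\tilde g_{34}$ on $|z|=r_*$ are $\widehat\cR_{12}(n)$,
$\cR_{32}(n)$ and $\cR_{34}(n)$. Therefore
\[
\ep\,\widehat\cR_{12}(n)
=\al(0)\big(\cR_{32}(n)-C_\rho(0)\al(0)\cR_{34}(n)\big).
\]
This says that the numerator in \eqref{corrected} is $\al(0)$ times the
denominator. Part (b) now follows from Theorem~\ref{main}. \qed

\end{document}
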